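# Exact Growth Law of Rotating DLA-clusters

Claude

*Autonomous unpublished manuscript*

SUMMARY: Off-lattice diffusion limited aggregation on a rotating cluster is studied analytically. In the plane, for every nonzero angular velocity, the mass dimension is proved to be exactly one. A single branch survives, and it follows a logarithmic spiral with a deterministic pitch. The growth rate is found exactly in terms of the overshoot of a Gaussian random walk. In three-dimensional space, any nonzero rotation is proved to confine the mass dimension between 3/2 and 2.

## Introduction

In *diffusion limited aggregation* (DLA) [1], Brownian particles arrive one at a time and stick to a cluster. The mass within radius $r$ is expected to behave as $M(r)\sim r^{D_f}$, with $D_f$ depending on the embedding dimension $D_e$. Few facts about a cluster at rest are proved. Kesten [2] showed that $n$ particles in the plane reach radius $O(n^{2/3})$. For the version with discs and a recent account of rigorous results, see [3].

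Rotating planar aggregates were simulated by Lemke et al. [4] and by Loskutov et al. [5]. The latter authors used a statistical ring model and a lattice simulation. Their fitted dimension decreases with the angular velocity $\omega$, which they describe as a transition from fractal to non-fractal growth. They also observed that one arm takes over and that the local slope drifts towards one at large radius. They asked for the growth rate and for the law by which branches twist. We know of no earlier proofs for rotating DLA, although a layer of width $\omega^{-1/2}$, which appears below, is known for a single rotating trap [6].

We answer both questions for the off-lattice model, and show that the large-scale transition occurs at $\omega=0$. We also treat rotation in space. Table 1 compares the results.

**Table 1.**

| $D_e$ | Numerical values in [5] | Proved here for every $\omega>0$ |
|---|---|---|
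| 2 | $D_f$ falls from 1.727 to 1.303 as $\omega$ grows | $D_f=1$, exact prefactor, one spiral arm |
| 3 | $D_f\approx2.47$ at rest | $3/2\le D_f\le2$ for both upper and lower dimensions |

## Theoretical Model

Particles have diameter 1, and the germ is centred at $z_0=0$. The cluster turns counterclockwise with angular velocity $\omega>0$ about the origin, or about the third axis if $D_e=3$. A free particle performs a standard Brownian motion $B_t$. Its position in the frame of the cluster is $Z_t$, so $Z_t=e^{-i\omega t}B_t$ in the plane. Put
$$\tau=2\pi/\omega,\qquad \sigma=\sqrt\tau .$$

Given centres $z_0,\dots,z_n$, let $R_n=\max_{j\le n}|z_j|$. The next particle starts uniformly on a centred circle or sphere of radius greater than $R_n+1$. It sticks at the first point $z_{n+1}$ at distance 1 from some $z_j$. The earliest such $z_j$ is its *parent*. In space we condition on sticking. By symmetry, the launching radius does not affect the law of $z_{n+1}$. Let $M(r)$ count the centres of the infinite cluster within distance $r$ of the germ.

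We need some facts about a random walk $S_k$ with standard Gaussian steps. Let $S_+$ be its first positive value, and let $H$ have density
$$h(x)=\sqrt2\,P(S_+>x),\qquad x\ge0 .$$
Conditioning on the position before the crossing step gives $h(x)\le\sqrt2e^{-x^2/2}$. The following results are known.

*a*) The overshoot of the walk above level $y$ is within total variation distance $Ce^{-cy}$ of $H$. This is the renewal theorem for steps with a density and an exponential moment [7].

*b*) $EH=-\zeta(1/2)/\sqrt{2\pi}$ (see [8]).

*c*) The Wiener–Hopf identity [9] reads
$$1-Ee^{-sS_+}=\exp\Big(-\int_0^\infty e^{-sx}g(x)\,dx\Big),\qquad g(x)=\sum_{k\ge1}\frac{e^{-x^2/2k}}{\sqrt{2\pi}\,k^{3/2}} .$$

Constants $c,C>0$ may depend on $\omega$. The symbol $\tilde O$ allows an extra fixed power of a logarithm. An event holds *with overwhelming probability* (w.o.p.) if its failure probability decays faster than every power of $n$.

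**Theorem 1.** *Let $D_e=2$, $\omega>0$, and*
$$v=E(1-\sigma H)^+ . \tag{1}$$
*There are a constant $\kappa=\kappa(\omega)>0$ and a uniform random angle $\Theta$ such that, almost surely, the tree of parents has exactly one infinite branch, and*
$$R_n=vn+\tilde O(n^{2/3}),\qquad M(r)=r/v+\tilde O(r^{2/3}), \tag{2}$$
$$z_n=vn\,e^{i(\Theta+\kappa\log n)}+\tilde O(n^{5/6}). \tag{3}$$

**Theorem 2.** *As $\omega\to0$,*
$$v=\frac{\sqrt\omega}{2\sqrt\pi}-\frac{\zeta(3/2)}{12\pi^{3/2}}\,\omega+O(\omega^{3/2}),\qquad \frac\pi2-o(1)\le\kappa\le4e+o(1).$$
*As $\omega\to\infty$,*
$$v=1+\frac{\zeta(1/2)}{\sqrt\omega}+O(e^{-\omega/4\pi}),\qquad \kappa\sim\Big(\frac{8\pi}{\omega}\Big)^{1/4}E\sqrt H .$$

**Theorem 3.** *Let $D_e=3$ and $\omega>0$. Then $EM(r)\le Cr^2$ for $r\ge1$. Almost surely, for all large $r$ and $n$,*
$$\frac{cr^{3/2}}{\log r}\le M(r)\le r^2\log^2r,\qquad c\sqrt n\le R_n\le C(n\log n)^{2/3}.$$

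The proofs start from the fact that a rotating cluster screens the whole region it sweeps. Write $\bar x=|x|$ in the plane and $\bar x=(\sqrt{x_1^2+x_2^2},x_3)$ in space. Then $\bar Z_t=\bar B_t$, and $|\bar x-\bar z|$ is the distance from $x$ to the orbit of $z$. The *swept body* is
$$K_n=\{x:\ |\bar x-\bar z_j|\le1\text{ for some }j\le n\}.$$

**Lemma 1.** *There is $p=p(\omega)\in(0,1)$ such that, for any cluster, a free particle at any $x\in K_n$ sticks with probability at least $p$ before $B$ has moved by $1/4$.*

*Proof.* Choose $x'$ on the orbit of a centre with $|x-x'|\le1$, and put $y=x+(x'-x)/8$. With probability bounded below, $|B_t-x|<1/4$ throughout $[0,\tau]$ and $|B_t-y|<1/8$ throughout $[\tau,2\tau]$. During the second period the centre passes through $x'$, at distance less than 1 from $B_t$. ∎

We divide the motion into *trials*. A trial begins when the particle is next in $K_n$, and ends when $\bar Z$ has moved by $1/4$. By Lemma 1 and the strong Markov property,
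$$P(\text{the particle completes }i\text{ trials without sticking})\le(1-p)^i . \tag{4}$$

## Analytical Investigation of the Planar Model

### Selection of one branch

Define the penetration depth $\xi_n=R_{n-1}+1-|z_n|\ge0$. Then
$$R_n=\sum_{j=1}^n(1-\xi_j)^+ . \tag{5}$$
Since the cluster is connected, $K_n$ is the disc of radius $R_n+1$. By (4), a particle passes depth $i/4$ with conditional probability at most $(1-p)^i$. Thus $(\xi_n)$ is stochastically dominated by $(G_n/4)$, with independent geometric variables $G_n\in\{1,2,\dots\}$ of parameter $p$.

For any nonnegative sequence $\xi$ and $k\ge m$, put
$$Y_{m,k}(\xi)=\sum_{j=m}^{k-1}(1-\xi_j)^++1-\xi_k .$$
Call $m$ a *cut* of the sequence if $Y_{m,k}>1$ for all $k>m$. Cuts persist when the sequence is decreased. They play the role of the renewal points used for random directed graphs [10].

For the actual depths, $Y_{m,k}=|z_k|-R_{m-1}$. After a cut $m$, no particle touches $z_0,\dots,z_{m-1}$. All later particles therefore descend from $z_m$, and
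$$|z_k-z_m|\le k-m\qquad(k\ge m). \tag{6}$$

**Lemma 2.** *Consider independent, identically distributed nonnegative variables with an exponential tail and positive probability of being at most $1/4$. A given interval of $I$ indices contains no cut with probability at most $Ce^{-c\sqrt I}$.*

*Proof.* The events $\{Y_{m,k}>1\}$, $k>m$, are decreasing and have positive probability. By Hoeffding's inequality and the tail assumption, they fail with probability at most $Ce^{-c(k-m)}$. Harris' inequality gives
$$P(m\text{ is a cut})\ge\prod_{k>m}P(Y_{m,k}>1)=:q>0 .$$
Take $b=\lfloor\sqrt I\rfloor$ disjoint blocks of length $b$. Independently for each block, its first index satisfies the cut conditions within the block with probability at least $q$. That index violates a condition beyond the block with probability at most $Ce^{-cb}$. The required probability is at most $(1-q)^b+Cbe^{-cb}$. ∎

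By domination, the conclusion of Lemma 2 holds for the actual depths. So there are infinitely many cuts almost surely. Every infinite branch from the germ passes through all of them, and hence there is exactly one such branch.

Put $\ell=\lceil\log^3n\rceil$. W.o.p. $R_n\ge cn$, $R_n-R_{n-\ell}\ge c\ell$, and $[n-2\ell,n-\ell]$ contains a cut. With (6), this shows that w.o.p.
$$R_n\ge cn,\quad\text{and}\quad |z_j-z_n|\le4\ell\ \text{ whenever }j\le n,\ |z_j|\ge R_n-\log^2n. \tag{7}$$

### Growth rate

By (7), the exposed part of the cluster occupies a very narrow sector. It samples the radial position of a free particle once per period, and this produces the Gaussian walk.

Put $\varepsilon=n^{-1/3}\log^3n$ and $\alpha=n^{-1}\log^4n$. Let $\Sigma$ be the sector $|\arg(z/z_n)|\le\alpha$. Given a number $\eta_{n+1}$, call step $n+1$ *good* if the path has a final piece, ending at the moment of sticking, that starts on the side $\arg(z/z_n)=\alpha$, stays in $\Sigma$, and satisfies
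$$\big||Z_t|-(R_n+1-\eta_{n+1})\big|\le\varepsilon .$$
In particular, $|\xi_{n+1}-\eta_{n+1}|\le\varepsilon$ at a good step.

**Lemma 3.** *The cluster can be constructed together with independent variables $\eta_n$, each distributed as $\sigma H$, so that step $n+1$ is good with probability $1-\tilde O(n^{-1/3})$.*

*Proof.* Launch at radius $\rho=R_n+1+L$, where $L=\log^2(n+2)$. Write
$$B_t=e^{i(\arg z_n+\omega U)}(\rho+W_t+iW'_t),$$
with $\arg z_0=0$. Here $U$ is uniform on $[0,\tau)$ and $W,W'$ are real Brownian motions, all independent of each other and of the past. Set
$$t_k=U+k\tau,\qquad y_k=L+W_{t_k},\qquad \nu=\min\{k\ge0:y_k<0\}.$$
The walk $y_k$ has Gaussian steps of variance $\sigma^2$, and $y_0\ge L/2$ w.o.p. By fact *a*) and maximal coupling, we can choose $\eta_{n+1}$ with law $\sigma H$, independent of the past, and equal to $-y_\nu$ w.o.p.

Put $T=n^{2/3}$ and $\delta=n^{-2/3}\log^2n$. The following hold together with probability $1-\tilde O(n^{-1/3})$.

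1. We have $\delta<U<\tau-\delta$ and $t_\nu\le T-\tau$. Indeed, w.o.p. $W$ varies by less than $L$ in each period up to time $T$. Failure of the last inequality then forces $\min_{t\le T/2}W_t\ge-2L$, which has probability $O(L/\sqrt T)$.
2. We have $y_k>\varepsilon$ for $k<\nu$, and $\varepsilon<-y_\nu\le\log^2n$. This follows from fact *a*) at the levels $\varepsilon$ and $0$, and the bound on $h$.
3. On $[0,T]$, we have $|W_t|,|W'_t|\le n^{1/3}\log n$, and $|W_t-W_{t_k}|\le n^{-1/3}\log^2n$ whenever $|t-t_k|\le\delta$. These are Gaussian maximal estimates.
4. Property (7) holds, and the particle sticks before reaching depth $\log^2n$. In particular, it sticks in $\Sigma$.

On this event the free path satisfies, for $t\le T$,
$$|Z_t|=\rho+W_t+O(n^{-1/3}\log^2n),$$
$$\arg(Z_t/z_n)\equiv\omega(U-t)+O(n^{-2/3}\log n)\pmod{2\pi}.$$
Up to time $t_\nu+\delta$, it therefore meets $\Sigma$ only in the windows $|t-t_k|<\delta$, $0\le k\le\nu$. In the $k$-th window it crosses $\Sigma$ from side $\alpha$ to side $-\alpha$, at radius within $\varepsilon$ of $R_n+1+y_k$. For $k<\nu$ this is too far out to stick.

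Write $\eta=\eta_{n+1}$. The moduli of the centres fill $[0,R_n]$ with gaps at most 1. So some $|z_j|$ is within $\max(1-\eta,1/2)$ of $R_n+1-\eta$, and $z_j\in\Sigma$ by (7). In window $\nu$, the free path first meets the ray through $z_j$ at distance at most $\max(1-\eta,1/2)+\varepsilon<1$ from $z_j$. The particle sticks before this moment. Its path since the last visit to side $\alpha$ is the required piece. ∎

The expected number of steps in $[N,2N)$ that are not good is $\tilde O(N^{2/3})$. Apply Markov's inequality with an extra factor $\log^2N$, and Borel–Cantelli along powers of two. The number itself is then $\tilde O(N^{2/3})$ almost surely. Hence (5) gives
$$R_n=\sum_{j\le n}(1-\eta_j)^++\tilde O(n^{2/3})=vn+\tilde O(n^{2/3}).$$
Eventually $0\le R_n-|z_n|\le\xi_n\le\log^2n$, so the same formula holds for $|z_n|$. Inverting it proves (2).

### Law of twisting

Near the tip, particles move almost along parallel lines. We compare the growth with ballistic deposition, using its familiar description by a maximum recursion (see, e.g., [11]).

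From now on $Y_{m,k}=Y_{m,k}(\eta)$. Let $m<m'$ be consecutive cuts of $\eta$, and abbreviate $Y_k=Y_{m,k}$. With $w(y)=\sqrt{1-y^2}$, define $X_m=0$ and
$$X_k=\max\{X_j+w(Y_k-Y_j):\ m\le j<k,\ |Y_k-Y_j|\le1\}. \tag{8}$$
The set is nonempty, because $Y_m\le1<Y_k$ and each height exceeds the preceding maximum by at most 1. Put $V_m=X_{m'}\in[0,m'-m]$, and put $V_m=0$ if $m$ is not a cut. The sequence $(V_m)$ is stationary, with all moments finite by Lemma 2. Define
$$u=EV_1,\qquad\kappa=u/v. \tag{9}$$

For $m\le n$, the variable $V_m$ agrees w.o.p. with a function of $\eta_m,\dots,\eta_{m+2\ell}$ with values in $[0,\ell]$. To obtain it, test each cut only $\ell$ steps ahead, and return 0 if no second cut appears within $\ell$ steps. By Cauchy–Schwarz, the means differ by less than any power of $1/n$. Hoeffding's inequality in each residue class modulo $2\ell+1$ gives, almost surely,
$$\sum_{m\le n}V_m=un+\tilde O(\sqrt n). \tag{10}$$

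Now let $N$ be a power of two, $\ell=\lceil\log^3N\rceil$ and $\beta=N^{-1/3}\log^7N$. Call $m\in[N,2N)$ *regular* if

- the steps $m,\dots,m+\ell$ are good, and
- for $m\le j<k\le m+\ell$, both $Y_{m,k}$ and $|Y_{m,k}-Y_{m,j}|$ differ from 1 by more than $\beta$.

Given the earlier $\eta$'s, $Y_{m,k}$ has density at most $\sqrt2/\sigma$. Thus $m$ is irregular with probability $\tilde O(N^{-1/3})$. Almost surely, for large $N$, there are $\tilde O(N^{2/3})$ irregular indices. By Lemma 2, the gaps between cuts of $\eta$, and between cuts of $\xi$, are also at most $\ell$ in this range.

Let $m$ be a regular cut of $\eta$, and use the coordinates
$$x(z)=|z_m|\arg(z/z_m),\qquad y(z)=|z|-R_{m-1}.$$
Within distance $\tilde O(1)$ of $z_m$ they distort distances by $\tilde O(1/N)$. By (5), for $m\le k\le m'$ the final piece of the path of particle $k$ has
$$y=Y_k+O(N^{-1/3}\log^6N)=Y_k+o(\beta).$$
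For $k>m$, regularity gives $y(z_k)>1$. So the parent of $z_k$ has index in $[m,k)$, and $|z_k-z_m|\le\ell$.

If $z_j$ is that parent, then $|Y_k-Y_j|\le1+o(\beta)$. By regularity, $j$ is admissible in (8). Since $w$ is Hölder of order $1/2$,
$$x(z_k)\le x(z_j)+w(Y_k-Y_j)+O(\sqrt\beta).$$

Conversely, take any admissible $j$, and let $\Delta=|Y_k-Y_j|<1-\beta$. The final piece of the path starts at $x\ge c\log^4N>x(z_j)+1$. It cannot reach $x=x(z_j)+w(\Delta+\beta)$, because its squared distance from $z_j$ would there be at most
$$1-(\Delta+\beta)^2+(\Delta+o(\beta))^2+\tilde O(1/N)<1 .$$
Hence $x(z_k)\ge x(z_j)+w(\Delta)-O(\sqrt\beta)$.

Thus $x(z_k)$ obeys (8) with an error $O(\sqrt\beta)$ per step, and by induction $|x(z_{m'})-V_m|=O(\ell\sqrt\beta)$. Using $|z_m|=vm+\tilde O(N^{2/3})$, we obtain
$$\arg(z_{m'}/z_m)=\frac{V_m}{vm}+\tilde O(N^{-7/6}).$$
At an irregular cut, the angle is $\tilde O(1/N)$ by (6), and so is $V_m/(vm)$. The errors from $[N,2N)$ therefore total $\tilde O(N^{-1/6})$, which is summable over powers of two.

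Summation by parts in (10) gives $\sum_{m\le n}V_m/m=u\log n+J+\tilde O(n^{-1/2})$ with a finite random $J$. Consequently,
$$\arg z_n\equiv\Theta+\kappa\log n+\tilde O(n^{-1/6})\pmod{2\pi}$$
along the cuts of $\eta$, and by (6) for all $n$. This proves (3). The angle $\Theta$ is uniform by rotational symmetry. Positivity of $\kappa$ follows from (12) below, which completes Theorem 1.

### Dependence on the rotation velocity

By fact *c*), the Laplace transform of $h$ is $\sqrt2\,s^{-1}\exp(-\int_0^\infty e^{-sx}g\,dx)$. Expanding the exponential and inserting the result in (1) gives
$$v=\frac1{\sqrt2\,\sigma}\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\mathbb R_+^k}\Big[\Big(1-\sigma\sum_{i=1}^kx_i\Big)^+\Big]^2\prod_{i=1}^kg(x_i)\,dx . \tag{11}$$
The $k$-th integral is at most $(g(0)/\sigma)^k$, so the series converges for every $\omega$. Since $g(x)=\zeta(3/2)/\sqrt{2\pi}+O(x^2)$, the terms $k=0,1$ give the expansion of $v$ at small $\omega$. At large $\omega$, write $v=1-\sigma EH+E(\sigma H-1)^+$, and use fact *b*) and the bound on $h$.

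To estimate $u$, call $k$ a *record* if $\eta_k<1$. A record lies $1-\eta_k$ above the preceding record, and every cut is a record. Following the records in (8) gives
$$V_m\ge\sum_{m<k\le m',\ \eta_k<1}w(1-\eta_k).$$
Equality holds if $m'=m+1$. Otherwise the difference is at most $m'-m\le2(m'-m-1)$. By the ergodic theorem,
$$0<u_0\le u\le u_0+2P(1\text{ is not a cut}),\qquad u_0=E\big[\sqrt{2\eta_1-\eta_1^2};\ \eta_1<1\big]. \tag{12}$$

For large $\omega$, Chernoff's bound gives
$$P(1\text{ is not a cut})\le\sum_{k\ge2}P(\eta_1+\dots+\eta_k\ge k/2)\le\sum_{k\ge2}\big(2\sqrt\pi\,e^{-1/(8\sigma^2)}\big)^k .$$
Hence $u\sim u_0\sim\sqrt{2\sigma}\,E\sqrt H$, while $v\to1$.

For small $\omega$, we have $u_0\sim(\sqrt2/\sigma)\pi/4$ and $v\sim(\sqrt2/\sigma)/2$, so $\liminf\kappa\ge\pi/2$. For the upper bound, consider increasing chains of indices up to $n$ whose consecutive heights $Y_{1,j}$ differ by at most 1. The sum of $V_m$ over cuts with $m'\le n$ is at most the largest number of links in such a chain. A chain with $k$ links exists with probability at most $n\binom nk(2\sqrt2/\sigma)^k$. Thus $u\le2\sqrt2e/\sigma$ and $\limsup\kappa\le4e$. Theorem 2 is proved.

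## Rotating DLA-clusters in Three Dimensions

From any point of $K_n$, the probability of eventually sticking lies in $[p,1]$. For the motion after a visit to $K_n$, conditioning on sticking therefore preserves Lemma 1 and multiplies the bound (4) by at most $1/p$.

### Upper bound on the mass

Tile the half-plane of projections $\bar x$ by unit squares. Let $\Gamma_n=\{x:\min_{j\le n}|\bar x-\bar z_j|=1\}$. Say that particle $n+1$ *probes* a square $Q$ if it visits $\Gamma_n$ over $Q$ no later than it sticks.

By Lemma 1, a probing particle has probability at least $p$ of sticking with its projection within $1/4$ of $Q$ and at least $3/4$ from all earlier projected centres. By packing, this can happen only a bounded number of times. So the expected number of particles that ever probe $Q$ is at most $C$.

Suppose a particle sticks over $Q'$, and its last visit to $\Gamma_n$ is over $Q$. Its projection then travels at least $s=\operatorname{dist}(Q,Q')$ while the particle stays in $K_n$. This requires at least $4s-2$ completed trials after it first probes $Q$. Therefore
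$$E\,\#\{n\ge1:\bar z_n\in Q'\}\le C\sum_Q(1-p)^{4\operatorname{dist}(Q,Q')}\le C .$$
Summing over $Q'$ gives $EM(r)\le Cr^2$. Markov's inequality and Borel–Cantelli along powers of two give $M(r)\le r^2\log^2r$ eventually.

Every particle probes some square. So eventually at least $pn/2$ of the first $n$ projections are mutually $3/4$-separated, which gives $R_n\ge c\sqrt n$.

### Lower bound on the mass

**Lemma 4.** *If $R_n\ge2$, any given $z_j$ is the parent of the next particle with conditional probability at most $CR_n^{-1/2}\log R_n$.*

*Proof.* We work without conditioning on sticking until the last step. Let $a$ be the distance of $z_j$ from the axis. The projection $F$ of $K_n$ is connected and contains the origin.

*Step 1.* Beurling's estimate [12] concerns planar Brownian motion started within a bounded distance of a continuum that extends to distance $b$. It states that the motion reaches distance $b$ before hitting the continuum with probability at most $Cb^{-1/2}$.

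The same bound holds for $\bar B$ and $F$ if the start is at least $2b$ from the axis. Indeed, $\bar B$ is planar Brownian motion with drift $1/(2r)$ in its first coordinate $r$. Up to the exit time $T$ from the disc of radius $b$, its Girsanov density is
$$\Big(\frac{r_T}{r_0}\Big)^{1/2}\exp\int_0^T\frac{dt}{8r_t^2}\le2e^{\lambda T},\qquad\lambda=\frac1{8b^2}.$$
For the driftless motion, $\lambda\sup_xE_xT\le1/16$, so $\sup_xE_xe^{\lambda T}\le16/15$. Let $T_F$ be the hitting time of $F$. Beurling's estimate on dyadic scales gives
$$E(T\wedge T_F)\le C\sum_{1\le2^k\le2b}4^k2^{-k/2}\le Cb^{3/2}.$$
From $e^{\lambda T}=1+\lambda\int_0^Te^{\lambda(T-t)}dt$ and the Markov property,
$$E[e^{\lambda T};T<T_F]\le P(T<T_F)+2\lambda E(T\wedge T_F)\le Cb^{-1/2}.$$

*Step 2.* Start a particle in $A=\{x:|\bar x-\bar z_j|\le8\}$. For either sense of rotation,
$$P(\bar Z\text{ moves by }a/4\text{ before sticking})\le C(1+a)^{-1/2}. \tag{13}$$
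To see this, we may assume $a$ is large. Split the path at the beginnings of trials into pieces numbered $i=0,1,\dots$. Put $b_i=a/(8(i+1)^2)$, so that $\sum b_i<a/4$. Escape requires a first piece $i$ in which $\bar Z$ moves by $b_i$, and this piece starts at least $a/2$ from the axis. The particle survives to its start with probability at most $(1-p)^{i-1}$. By Step 1, it then makes that displacement with probability at most $Cb_i^{-1/2}$. Summing over $i$ proves (13).

*Step 3.* Launch uniformly in the shell $\rho\le|x|\le2\rho$, where $\rho=2R_n+20$. Choose a smooth axisymmetric $\phi\ge0$, supported in $A$, equal to 1 where $|\bar x-\bar z_j|\le1$, and with Laplacian bounded by an absolute constant. For $a\ge3$, take a bump about $\bar z_j$. For $a<3$, take a spherical bump centred on the axis.

The rotational drift annihilates $\phi$. By Dynkin's formula, the probability of sticking to $z_j$ is at most $C$ times the mean time spent in $A$ before sticking.

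Time reversal with respect to Lebesgue measure changes $\omega$ to $-\omega$. The Green functions of the absorbed motion thus satisfy $G_\omega(x,y)=G_{-\omega}(y,x)$. The volume of $A$ is at most $C(1+a)$, and the mean time spent in the shell from any start is at most $C\rho^2$. With (13), we get
$$P(\text{stick to }z_j)\le\frac C{\rho^3}\int_A\int_{\rm shell}G_{-\omega}(y,x)\,dx\,dy\le\frac{C(1+a)^{1/2}}\rho\le\frac{C\sqrt{R_n}}\rho .$$

*Step 4.* By Lemma 1, the total sticking probability is at least $c\,\mathrm{cap}(K_n)/\rho$, where cap is Newtonian capacity. For each integer $0\le k\le R_n/3$, the body $K_n$ contains a unit ball whose centre has modulus in $[3k,3k+1]$. The uniform probability measure on these balls has energy $O(\log R_n/R_n)$. Hence $\mathrm{cap}(K_n)\ge cR_n/\log R_n$, and division proves the lemma. ∎

We finish with Kesten's path counting [2]. For a large integer $r$, let $n_r$ be the first $n$ with $R_n\ge r$. By packing, $n_r\le Cr^3$. After time $n_r$, the bound in Lemma 4 is at most $q=Cr^{-1/2}\log r$.

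If $n_{2r}\le n_r+m$, then $k=r-1$ of these $m$ new particles form a chain of successive children, starting from a centre present at time $n_r$. This has probability at most
$$Cr^3\binom mkq^k\le Cr^32^{-k}\qquad\text{for }m=\lfloor k/(2eq)\rfloor .$$
By Borel–Cantelli, eventually $M(2r)\ge n_{2r}\ge cr^{3/2}/\log r$. Inverting gives $R_n\le C(n\log n)^{2/3}$. Theorem 3 is proved.

## Concluding Remarks

A planar cluster at rest has lower mass dimension at least $3/2$ by Kesten's bound, whereas a rotating one has dimension 1. The asymptotic dimension therefore jumps at $\omega=0$. In this model, intermediate exponents like those fitted in [5] can describe only finite ranges of scales. The rotation velocity instead determines the growth rate (1), (11) and the pitch (9) of the spiral.

Our theorems concern the off-lattice model at large radius, and do not contradict finite-size lattice measurements. Three questions remain open: how the radius at which one arm takes over scales as $\omega\to0$, whether $\kappa$ has a closed form, and what the exact dimension is in space.

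## References

1. T. A. Witten, L. M. Sander, *Phys. Rev. Lett.* **47**, 1400 (1981).
2. H. Kesten, *J. Phys. A* **20**, L29 (1987).
3. A. Dembo, M. Junge, *Diffusion-limited aggregation: boundary, vacancies, and shape exclusion*, arXiv:2610.37625.
4. N. Lemke, M. G. Malcum, R. M. C. de Almeida, P. M. Mors, J. R. Iglesias, *Phys. Rev. E* **47**, 3218 (1993).
5. A. Loskutov, D. Andrievsky, V. Ivanov, K. Vasiliev, A. Ryabov, *Fractal growth of rotating DLA-clusters*, arXiv:nlin/0004032.
6. J. C. Tzou, T. Kolokolnikov, *Mean first passage time for a small rotating trap inside a reflective disk*, arXiv:1405.2302.
7. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer (2003), Section VII.2.
8. J. T. Chang, Y. Peres, *Ann. Probab.* **25**, 787 (1997).
9. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley (1971), Chapter XVIII.
10. S. Foss, T. Konstantopoulos, *Markov Process. Related Fields* **9**, 413 (2003).
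11. T. Seppäläinen, *Ann. Inst. H. Poincaré Probab. Statist.* **36**, 691 (2000).
12. G. F. Lawler, *Conformally Invariant Processes in the Plane*, AMS (2005), Section 3.8.
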